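# RECTIFIABILITY PROPERTIES OF FRACTIONAL DERIVATIVES ASSOCIATED TO NON-DOUBLING MEASURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fractional derivative of order one associated to an arbitrary measure on $\mathbb R^d$. As in the calculus of Gatto, Segovia and Vági, it is built from an approximation to the identity adapted to the measure. Its commutator with the coordinates is a Riesz transform, which reduces to the classical one on planes. For this operator we prove an exact curvature identity, valid in every dimension and codimension. We deduce that if the transform of the function $1$ is square integrable, then the measure is a sum of rectifiable measures of integer dimensions. No doubling, growth or density condition is assumed. Conversely, every sum of rectifiable measures has this property after multiplication by a positive function.

## 1. Introduction

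Below order one, fractional integration is insensitive to the geometry of the measure. García-Cuerva and Gatto [GG] showed that the growth condition

$$\mu(B(x,r))\le Cr^s \tag{1.1}$$

suffices for the Hardy–Littlewood–Sobolev theorem and for the estimates on Lipschitz spaces of order less than one. At order one the situation changes. The gradient of the fractional integral of order one is a multiple of the Riesz transform

$$\int\frac{x-y}{|x-y|^{s+1}}\,f(y)\,d\mu(y), \tag{1.2}$$

which is also the commutator of the derivative of order one with the coordinates. Since the work of David and Semmes [DS], one expects $L^2$ bounds for such an operator to force integer dimension and rectifiability.

For $s=1$, the identity of Melnikov and Verdera [MV] expresses the $L^2$ norm of the transform of $1$ as a bounded term plus a positive curvature. It led to [MMV] and, for $0<s<1$, to [MPV]. Farag [F] showed that this symmetrization is not positive in higher dimensions. A maximum principle replaces it for $s=d-1$ [NTV, DT] and for $d-1<s<d$ [ENV, JNRT].

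In the intermediate range, the known results need a lower bound on the density. Vihtilä [Vi] excluded non-integer $s$ under such a bound, and the recent preprint [O] proves uniform rectifiability for Ahlfors regular measures. Other criteria valid in every codimension assume the existence of principal values [T1], or the finiteness of a square function [MaV, ATT], where cancellation between scales is no longer an issue. See [T2] for a survey.

We consider the question for the derivative of the type introduced by Gatto, Segovia and Vági [GSV]. It is defined through Coifman's approximation to the identity [DJS], makes sense for every measure, and involves no exponent $s$. In section 2 we define it with Gaussian kernels, together with the truncations $\mathcal R_L$ of its commutator with the coordinates.

In section 3 we prove that $\|\mathcal R_L1\|^2_{L^2(\mu)}$ is the sum of a bounded positive term and a positive curvature. In section 4 we show that the total curvature $c^2(\mu)$ is comparable to a square function measuring the distance from $\mu$ to flat measures.

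Section 5 contains the main result, Theorem 5.1. If $\|\mathcal R_L1\|_{L^2(\mu)}$ does not tend to infinity, then $\mu=\mu_0+\dots+\mu_d$ with $\mu_n$ an $n$-rectifiable measure, and

$$\lim_{L\to\infty}\|\mathcal R_L1\|_{L^2(\mu)}^2=2\pi\sum_{n=0}^d n\,\mu_n(\mathbb R^d)+c^2(\mu).$$

Finally, in section 6 we prove the converse. Thus a single singular integral characterizes rectifiability, up to a change of density, among all measures.

We should say what is not proved. The kernel of $\mathcal R_L$ depends on $\mu$, and $L^2$ bounds do not pass between kernels of comparable size. Our theorems therefore do not settle the problem for the kernel in (1.2), nor the conjecture of Mateu, Prat and Verdera for $1<s<d-1$.

The tools come from estimation theory. We use stochastic localization [E] in the form given in [EM]. The projection argument of section 3 is modelled on the proof of the Blachman–Stam inequality [B]. The Hermite estimate in section 4 is of the kind used in [JB].

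## 2. The general setting. Basic facts

Unless otherwise stated, $\mu$ is a Borel probability measure on $\mathbb R^d$ with finite second moment. Constants $C$ depend only on $d$ unless other data have been fixed. Matrices carry the Hilbert–Schmidt norm. A projection is an orthogonal projection $\Pi$ of any rank, and $\Pi^\perp=I-\Pi$.

A measure is *$n$-rectifiable* if it is absolutely continuous with respect to $\mathcal H^n$ and is carried by countably many $n$-dimensional Lipschitz graphs. For $n=0$ this means purely atomic. A measure is *rectifiable* if it is a sum of $n$-rectifiable measures, $0\le n\le d$.

**Definition 2.1.** Let $\gamma_\lambda(x)=(\lambda/2\pi)^{d/2}e^{-\lambda|x|^2/2}$, and set

$$S_\lambda(x,y)=\int_{\mathbb R^d}\frac{\gamma_\lambda(z-x)\,\gamma_\lambda(z-y)}{\gamma_\lambda*\mu(z)}\,dz,\qquad S_\lambda f(x)=\int S_\lambda(x,y)f(y)\,d\mu(y).$$

The truncated derivative of order one and the truncated Riesz transform associated to $\mu$ are

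$$D_Lf=\int_0^L(f-S_\lambda f)\,\frac{d\lambda}{\sqrt\lambda},\qquad \mathcal R_Lf(x)=\int (x-y)\Big(\int_0^LS_\lambda(x,y)\frac{d\lambda}{\sqrt\lambda}\Big)f(y)\,d\mu(y).$$

The kernel $S_\lambda$ is symmetric, $S_\lambda1=1$, and $\mathcal R_L1=D_L(\mathrm{id})$. If the same formulas are applied to $\mathcal H^n$ on an $n$-plane, then $S_\lambda=e^{\Delta/\lambda}$ and $D_\infty=2\sqrt\pi\,(-\Delta)^{1/2}$. In that case $\mathcal R_\infty$ is a multiple of (1.2) with $s=n$.

**Lemma 2.2.** *For $x,y\in\operatorname{supp}\mu$ and $r=\lambda^{-1/2}$,*

$$S_\lambda(x,y)\le Ce^{-\lambda|x-y|^2/16}\Big(\frac1{\mu(B(x,r))}+\frac1{\mu(B(y,r))}\Big).$$

*If (1.1) holds, then also $S_\lambda(x,y)\ge c\lambda^{s/2}e^{-\lambda|x-y|^2/4}$.*

**Proof.** Restricting the convolution to $B(x,r)$ gives

$$\mu(B(x,r))\,\gamma_\lambda(z-x)\le e^{1/2+|z-x|/r}\,\gamma_\lambda*\mu(z).$$

Where $|z-x|\le|z-y|$, we have $|z-y|\ge|x-y|/2$. This half-space therefore contributes at most

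$$C\mu(B(x,r))^{-1}\int_{|w|\ge|x-y|/2r}e^{|w|-|w|^2/2}\,dw,$$

and the other one is symmetric. For the lower bound, use $\gamma_\lambda*\mu\le C\lambda^{(d-s)/2}$ and $\gamma_\lambda*\gamma_\lambda=\gamma_{\lambda/2}$. □

In particular, for an Ahlfors regular measure of dimension $s$, the kernel of $\mathcal R_\infty$ is that of (1.2) multiplied by a symmetric function comparable to $1$.

We now give a probabilistic description of $S_\lambda$. Let $X$ have law $\mu$, and let $B_\lambda$ be an independent Brownian motion in $\mathbb R^d$. Put $Y_\lambda=\lambda X+B_\lambda$, and let $\mathcal F_\lambda$ be the filtration of $Y$. We write $\mathbb E_x$ for expectation given $X=x$. Given $\mathcal F_\lambda$, the law of $X$ is proportional to $\gamma_\lambda(Y_\lambda/\lambda-\cdot)\,\mu$. Hence

$$S_\lambda f(x)=\mathbb E_x\big[\mathbb E(f(X)\mid\mathcal F_\lambda)\big]. \tag{2.1}$$

We shall use the notation

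$$m_\lambda=\mathbb E(X\mid\mathcal F_\lambda),\qquad A_\lambda=\lambda\operatorname{Cov}(X\mid\mathcal F_\lambda),\qquad Z_\lambda=B_\lambda/\sqrt\lambda,$$

$$\xi_\lambda=\sqrt\lambda\,(m_\lambda-X),\qquad k(\lambda)=\mathbb E|\xi_\lambda|^2=\mathbb E\operatorname{tr}A_\lambda .$$

Since $\xi_\lambda=Z_\lambda-\mathbb E(Z_\lambda\mid\mathcal F_\lambda)$, we have $k\le d$, and the moments of $\xi_\lambda$ and $A_\lambda$ are bounded uniformly in $\lambda$. Also

$$m_\lambda=M_\lambda(Y_\lambda/\lambda),\qquad A_\lambda=\nabla M_\lambda(Y_\lambda/\lambda),\qquad M_\lambda(z)=z+\lambda^{-1}\nabla\log(\gamma_\lambda*\mu)(z).$$

Three standard facts will be needed.

*The filtering equation* [E, EM]. The process $W_\lambda=Y_\lambda-\int_0^\lambda m_\sigma\,d\sigma$ is an $\mathcal F_\lambda$-Brownian motion. With $Q_\lambda=Y_\lambda-\lambda m_\lambda=\sqrt\lambda\,(Z_\lambda-\xi_\lambda)$,

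$$dm_\lambda=\lambda^{-1}A_\lambda\,dW_\lambda,\qquad dQ_\lambda=(I-A_\lambda)\,dW_\lambda. \tag{2.2}$$

By the Itô isometry, it follows that for $\sigma<\tau$

$$\mathbb E(A_\tau-A_\sigma\mid\mathcal F_\sigma)=\mathbb E\Big(\int_\sigma^\tau(A_\lambda-A_\lambda^2)\frac{d\lambda}\lambda\;\Big|\;\mathcal F_\sigma\Big). \tag{2.3}$$

*The formula for the mutual information* [GShV]:

$$I(X;Y_L)=\frac12\int_0^Lk(\lambda)\frac{d\lambda}\lambda. \tag{2.4}$$

*Change of measure* [Ve]. If $\mu(F)>0$, put $\mu_F=\mu|_F/\mu(F)$. Conditioning on $X\in F$ gives the model for $\mu_F$, whose objects we mark with a superscript $F$. Then

$$\int_0^\infty\mathbb E^F|\xi^F_\lambda-\xi_\lambda|^2\frac{d\lambda}\lambda\le2\log\frac1{\mu(F)}. \tag{2.5}$$

Indeed, by Girsanov's theorem the integral over $(0,L)$ is twice the relative entropy of the two laws of $Y$ up to time $L$, and their density ratio is at most $1/\mu(F)$.

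**Lemma 2.3.** *If $\Pi(x)$ is a Borel field of projections of rank $n$, then*

$$\mathbb E|\xi_\lambda-\Pi(X)Z_\lambda|^2=n-k(\lambda)+2\,\mathbb E\operatorname{tr}\big(\Pi(X)^\perp A_\lambda\big),$$

*and the last term is nonnegative.*

**Proof.** Gaussian integration by parts gives $\mathbb E_x(\xi_\lambda\cdot\Pi Z_\lambda)=\mathbb E_x\operatorname{tr}(\Pi A_\lambda)$. Expand the square and use $k=\mathbb E\operatorname{tr}A_\lambda$. □

## 3. The derivative of order one and the curvature identity

Given $\lambda,\lambda'>0$, write $\Lambda=\lambda+\lambda'$. Conditionally on $X$, the increment $Y'=Y_\Lambda-Y_\lambda$ is independent of $Y_\lambda$ and has the same law as $Y_{\lambda'}$.

**Definition 3.1.** For a scalar or vector function $f\in L^2(\mu)$, put $f_\lambda=\mathbb E(f(X)\mid\mathcal F_\lambda)$ and $f'=\mathbb E(f(X)\mid Y')$. Set

$$V_f(\lambda,\lambda')=\Lambda f_\Lambda-\lambda f_\lambda-\lambda'f',\qquad k_f(\lambda)=\lambda\,\mathbb E|f(X)-f_\lambda|^2 .$$

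For $f=\mathrm{id}$ we write $V$ in place of $V_f$. The *curvature* of $\mu$ is

$$c^2(\mu)=\frac12\int_0^\infty\!\!\int_0^\infty\mathbb E|V(\lambda,\lambda')|^2\,\frac{d\lambda\,d\lambda'}{(\lambda\lambda')^{3/2}} .$$

**Theorem 3.2.** *Let $\omega(t)=2t^{-1/2}$ for $0<t<1$, and $\omega(t)=2(2-t)/(t\sqrt{t-1})$ for $1<t<2$, so that $\int_0^2\omega=2\pi$. For every $f\in L^2(\mu)$ and $L>0$,*

$$\|D_Lf\|^2_{L^2(\mu)}=\int_0^2k_f(Lt)\,\omega(t)\,dt+\frac12\int_0^L\!\!\int_0^L\mathbb E|V_f(\lambda,\lambda')|^2\frac{d\lambda\,d\lambda'}{(\lambda\lambda')^{3/2}}. \tag{3.1}$$

**Proof.** Put $v(\lambda)=\mathbb E|f(X)-f_\lambda|^2$, which is a bounded function. We have

$$\lambda(f(X)-f_\lambda)+\lambda'(f(X)-f')=\Lambda(f(X)-f_\Lambda)+V_f.$$

The two terms on the right are orthogonal, because $V_f$ is $\mathcal F_\Lambda$-measurable. The two terms on the left are independent given $X$. Taking squared norms and using (2.1), we get

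$$2\lambda\lambda'\,\langle f-S_\lambda f,\,f-S_{\lambda'}f\rangle_{L^2(\mu)}=\big[\Lambda^2v(\Lambda)-\lambda^2v(\lambda)-\lambda'^2v(\lambda')\big]+\mathbb E|V_f|^2. \tag{3.2}$$

Multiply by $\frac12(\lambda\lambda')^{-3/2}$ and integrate over $[\epsilon,L]^2$. As $\epsilon\to0$, the left side tends to $\|D_Lf\|^2$. The term with $V_f$ converges monotonically.

To integrate the bracket, fix $\Lambda$ and put $a=\max(\epsilon,\Lambda-L)$. Then

$$\int_a^{\Lambda-a}\frac{d\lambda}{(\lambda(\Lambda-\lambda))^{3/2}}=\frac{4(\Lambda-2a)}{\Lambda^2\sqrt{a(\Lambda-a)}}.$$

So the bracket contributes

$$\frac2{\sqrt\epsilon}\Big\{\int_{2\epsilon}^{L+\epsilon}v\,\frac{\lambda-2\epsilon}{\sqrt{\lambda-\epsilon}}\,d\lambda-\int_\epsilon^Lv\sqrt\lambda\,d\lambda\Big\}+\frac2{\sqrt L}\Big\{\int_\epsilon^Lv\sqrt\lambda\,d\lambda+\int_{L+\epsilon}^{2L}v\,\frac{2L-\lambda}{\sqrt{\lambda-L}}\,d\lambda\Big\}.$$

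For $\lambda\ge2\epsilon$, the two weights in the first braces differ by at most $C\epsilon/\sqrt\lambda$. The first braces are therefore $O(\epsilon)$, and that term disappears in the limit. The second term tends to $\int_0^2k_f(Lt)\omega(t)\,dt$. □

Taking $f=\mathrm{id}$ and recalling that $0\le k\le d$, we obtain the following.

**Corollary 3.3.** $\displaystyle c^2(\mu)\le\liminf_{L\to\infty}\|\mathcal R_L1\|^2_{L^2(\mu)}\le\sup_L\|\mathcal R_L1\|^2_{L^2(\mu)}\le c^2(\mu)+2\pi d.$

## 4. Curvature and flatness

**Definition 4.1.** For $x\in\mathbb R^d$ and $\lambda>0$, let

$$\varepsilon_\lambda(x)^2=\min_\Pi\sum_{i=0}^3\mathbb E_x|\xi_{2^i\lambda}-\Pi Z_{2^i\lambda}|^2 ,$$

and let $\Pi_\lambda(x)$ be a Borel choice of minimizer. Put

$$E_\lambda=\int\varepsilon_\lambda^2\,d\mu,\qquad\mathcal E(\mu)=\int_0^\infty E_\lambda\,\frac{d\lambda}\lambda .$$

If $\nu$ is Hausdorff measure on the plane $x+\operatorname{ran}\Pi$, then $\xi_\lambda-\Pi Z_\lambda$ is the value of $\lambda^{-1/2}\nabla\log(\gamma_\lambda*\mu/\gamma_\lambda*\nu)$ at $x+Z_\lambda/\sqrt\lambda$. Thus $\varepsilon_\lambda(x)$ measures the distance from $\mu$ to flat measures of any dimension, near $x$ and at scale $\lambda^{-1/2}$.

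Both $\Pi_\lambda(x)$ and $\Pi_{2\lambda}(x)$ approximate $\xi_{2\lambda}$. Hence

$$|\Pi_\lambda(x)-\Pi_{2\lambda}(x)|\le\varepsilon_\lambda(x)+\varepsilon_{2\lambda}(x). \tag{4.1}$$

**Lemma 4.2.** (a) *If $|x-x'|\le\lambda^{-1/2}$, then*

$$|\Pi_\lambda(x)^\perp(x'-x)|\le C_0\lambda^{-1/2}\big(\varepsilon_\lambda(x)+\varepsilon_\lambda(x')\big).$$

(b) *There is an $\mathcal F_{2\lambda}$-measurable projection $\widehat\Pi_\lambda$ such that, for $2\lambda\le\sigma\le8\lambda$,*

$$\mathbb E|\widehat\Pi_\lambda-\Pi_\lambda(X)|^2+\mathbb E|\widehat\Pi_\lambda^\perp\xi_\sigma|^2+\mathbb E|\xi_\sigma-\Pi_\lambda(X)Z_\sigma|^2\le CE_\lambda, \tag{4.2}$$

*and*

$$\int_{2\lambda}^{8\lambda}\mathbb E|A_\sigma-\widehat\Pi_\lambda|^2\,d\sigma\le C\lambda E_\lambda. \tag{4.3}$$

**Proof.** Let $\widehat M$ be the convolution of $M_\lambda$ with a smooth radial probability density supported in $B(0,\lambda^{-1/2})$, obtained by dilating a fixed one. This convolution preserves affine maps. By the Cauchy–Schwarz inequality, for $z=x+w/\sqrt\lambda$,

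$$\sqrt\lambda\,\big|\widehat M(z)-x-\Pi_\lambda(x)(z-x)\big|+\big|\nabla\widehat M(z)-\Pi_\lambda(x)\big|\le C\varepsilon_\lambda(x)\,e^{(|w|+1)^2/4}. \tag{4.4}$$

Apply this at $z=x'$, first with center $x$ and then with center $x'$. This gives (a).

For (b), write $\Pi=\Pi_\lambda(X)$. Let $\widehat\Pi=\widehat\Pi_\lambda$ be a projection nearest to $\nabla\widehat M(Y_{2\lambda}/2\lambda)$. Now (4.4) applies with $x=X$ and $w=Z_{2\lambda}/\sqrt2$. The square of the exponential factor is integrable against the Gaussian, even with polynomial weights. Hence

$$\mathbb E\big[|\widehat\Pi-\Pi|^2(1+|Z_\sigma|^2)\big]\le CE_\lambda,\qquad2\lambda\le\sigma\le8\lambda. \tag{4.5}$$

Next, observe that

$$\widehat\Pi^\perp\xi=\widehat\Pi^\perp(\xi-\Pi Z)+\widehat\Pi^\perp(\Pi-\widehat\Pi)Z,\qquad\widehat\Pi(Z-\xi)=\widehat\Pi(\Pi Z-\xi)+\widehat\Pi(\widehat\Pi-\Pi)Z.$$

Use the first identity at time $2\lambda$ and the second at time $8\lambda$. We obtain

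$$\mathbb E|\widehat\Pi^\perp(X-m_{2\lambda})|^2\le CE_\lambda/\lambda,\qquad\mathbb E|\widehat\Pi Q_{8\lambda}|^2\le C\lambda E_\lambda .$$

After time $2\lambda$, the processes $\widehat\Pi^\perp m_\sigma$ and $\widehat\Pi Q_\sigma$ are martingales. So both bounds hold at every time $\sigma\in[2\lambda,8\lambda]$. Moreover, (2.2) and the Itô isometry give

$$\int_{2\lambda}^{8\lambda}\mathbb E\big(|\widehat\Pi^\perp A_\sigma|^2+|\widehat\Pi(I-A_\sigma)|^2\big)\,d\sigma\le C\lambda E_\lambda .$$

Now (4.2) and (4.3) follow from (4.5) and the identities

$$\xi_\sigma-\widehat\Pi Z_\sigma=\widehat\Pi^\perp\xi_\sigma-\sigma^{-1/2}\,\widehat\Pi Q_\sigma,\qquad A-\widehat\Pi=\widehat\Pi^\perp A-\widehat\Pi(I-A).\qquad\square$$

**Theorem 4.3.** $C^{-1}\mathcal E(\mu)\le c^2(\mu)\le C\mathcal E(\mu)$.

**Proof.** We prove the first inequality, assuming as we may that $c^2(\mu)<\infty$. Call a function $g(\lambda,x)$ *controlled* if

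$$\int_0^\infty\!\!\int|g|^2\,d\mu\,\frac{d\lambda}\lambda\le Cc^2(\mu).$$

Since $\lambda\lambda'\le\Lambda^2$, the function $e$ defined by

$$e(\Lambda,x)^2=\Lambda^{-2}\int_0^\Lambda\mathbb E_x|V(\lambda,\Lambda-\lambda)|^2\,d\lambda$$

is controlled.

Given $X=x$, expand in Hermite polynomials:

$$\lambda(m_\lambda-x)=h_\lambda+P_\lambda B_\lambda+R_\lambda(B_\lambda).$$

Here $h_\lambda$ is a vector, $P_\lambda=\mathbb E_xA_\lambda$ is a symmetric matrix, and $R_\lambda$ collects the terms of degree at least two.

Put $B'=B_\Lambda-B_\lambda$ and $\alpha=\lambda/\Lambda$. Conditioning on $B_\lambda$ multiplies the squared norm of a term of degree $j$ in $B_\Lambda$ by $\alpha^j$. Conditioning on $B'$ multiplies it by $(1-\alpha)^j$. So the squared distance from $R_\Lambda$ to the sums of a function of $B_\lambda$ and a function of $B'$ is at least $(1-\alpha^2-(1-\alpha)^2)\,\mathbb E_x|R_\Lambda|^2$. By orthogonality of the different degrees,

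$$\mathbb E_x|V|^2\ge|h_\Lambda-h_\lambda-h_{\lambda'}|^2+\lambda|P_\Lambda-P_\lambda|^2+2\alpha(1-\alpha)\,\mathbb E_x|R_\Lambda|^2. \tag{4.6}$$

Integrate in $\lambda\in(0,\Lambda)$. The last two terms give

$$\mathbb E_x|R_\Lambda|^2\le3\Lambda e(\Lambda)^2,\qquad\int_0^\Lambda\lambda|P_\Lambda-P_\lambda|^2d\lambda\le\Lambda^2e(\Lambda)^2 .$$

In particular $|P_\Lambda-P_{2\Lambda}|\le C(e(\Lambda)+e(2\Lambda))$, as one sees by comparing both matrices with $P_\lambda$ for $\Lambda/2<\lambda<\Lambda$.

To treat $h$, put $U(\Lambda)=\Lambda^{-2}\int_0^\Lambda h_\lambda\,d\lambda$. The first term of (4.6) gives

$$\Lambda^2|U'(\Lambda)|=|h_\Lambda-2\Lambda U(\Lambda)|\le\sqrt\Lambda\,e(\Lambda).$$

Since $\|h_\lambda\|_{L^2(\mu)}\le\sqrt{\lambda d}$, we have $U(\Lambda)\to0$ in $L^2(\mu)$ as $\Lambda\to\infty$. Hence

$$\sqrt\Lambda\,\|U(\Lambda)\|_{L^2(\mu)}\le\int_\Lambda^\infty(\Lambda/\sigma)^{1/2}\,\|e(\sigma)\|_{L^2(\mu)}\frac{d\sigma}\sigma .$$

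By Hardy's inequality, $\sqrt\Lambda\,U$ is controlled, and therefore so is $h_\Lambda/\sqrt\Lambda$. It follows that the function $\eta$ defined by

$$\eta(\Lambda,x)^2=\Lambda^{-2}\int_{\Lambda/2}^\Lambda\mathbb E_x|\lambda(m_\lambda-x)-P_\Lambda B_\lambda|^2\,d\lambda$$

is controlled.

It remains to show that $P_\Lambda$ lies within distance $C\eta(\Lambda,x)$ of a projection. Once this is known, using that projection at the four scales of Definition 4.1 shows that $\varepsilon$ is controlled.

By translation and dilation we may take $x=0$ and $\Lambda=1$. Write $P=P_1$. The function

$$N(y,\lambda)=M_\lambda(y/\lambda)=\nabla_y\log\int e^{y\cdot x'-\lambda|x'|^2/2}\,d\mu(x')$$

satisfies $\partial_\lambda N=-\frac12\Delta N-\frac12\nabla|N|^2$. Write $N=Py/\lambda+\rho$. The $L^2$ norm of $\rho$ on $\{|y|<1,\ \frac12<\lambda<1\}$ is at most $C\eta$, and

$$\frac{(P^2-P)y}{\lambda^2}=-\partial_\lambda\rho-\frac12\Delta\rho-\nabla\Big(\frac{Py\cdot\rho}\lambda+\frac{|\rho|^2}2\Big).$$

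Test against $y_j\varphi(|y|,\lambda)$, where $\varphi\ge0$ is a fixed smooth bump supported in that region. We find

$$|P^2-P|\le C(\eta+|P|\eta+\eta^2).$$

Let $\delta$ be the largest distance from an eigenvalue of $P$ to $\{0,1\}$. Then $|P^2-P|\ge\delta(1+\delta)/3$ and $|P|\le C(1+\delta)$. Therefore $\delta\le C\eta$, as required.

We turn to the second inequality. By (3.2), $\mathbb E|V|^2$ is symmetric in $(\lambda,\lambda')$, so it suffices to consider $\lambda'\le\lambda$. Choose $\kappa=2^j\lambda'$, with $j\ge-1$, such that $2\kappa\le\lambda<4\kappa$. Then $\Lambda\le8\kappa$. Write $\widehat\Pi=\widehat\Pi_\kappa$.

We have $\sigma(m_\sigma-X)=B_\sigma-Q_\sigma$ and $dW=dB+(X-m_\sigma)\,d\sigma$. So (2.2) gives

$$\Lambda(m_\Lambda-X)-\lambda(m_\lambda-X)=\widehat\Pi B'-\int_\lambda^\Lambda\widehat\Pi^\perp(X-m_\sigma)\,d\sigma+\int_\lambda^\Lambda(A_\sigma-\widehat\Pi)\,dW_\sigma .$$

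To obtain $V$, we subtract $\lambda'(\mathbb E(X\mid Y')-X)$. This differs from $\Pi_{\lambda'}(X)B'$ by a term whose squared norm is at most $\lambda'E_{\lambda'}$. Note that $B'$ is independent of $(X,\widehat\Pi)$. Lemma 4.2 and repeated use of (4.1) now yield

$$\int_{2\kappa}^{4\kappa}\mathbb E|V(\lambda,\lambda')|^2\,d\lambda\le C\lambda'\kappa\,(j+3)\sum_{i=-1}^{j+1}E_{2^i\lambda'} .$$

Multiply by $(\kappa\lambda')^{-3/2}$, sum in $j$ and integrate in $\lambda'$. We get

$$c^2(\mu)\le C\sum_{j\ge-1}2^{-j/2}(j+3)^2\,\mathcal E(\mu).\qquad\square$$

## 5. Rectifiable measures

**Theorem 5.1.** *Let $\mu$ be any probability measure on $\mathbb R^d$ with finite second moment, and suppose that*

$$\liminf_{L\to\infty}\|\mathcal R_L1\|_{L^2(\mu)}<\infty .$$

*Then $\mu=\mu_0+\dots+\mu_d$, where $\mu_n$ is $n$-rectifiable, and*

$$\lim_{L\to\infty}\|\mathcal R_L1\|^2_{L^2(\mu)}=2\pi\sum_{n=0}^dn\,\mu_n(\mathbb R^d)+c^2(\mu). \tag{5.1}$$

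**Proof.** By Corollary 3.3 and Theorem 4.3, $\mathcal E(\mu)<\infty$. So we can choose $\lambda_0\in[1,2]$ such that $\sum_{j\ge0}E_{\lambda_j}<\infty$, where $\lambda_j=2^j\lambda_0$. We abbreviate the index $\lambda_j$ to $j$ in $E$, $\varepsilon$, $\Pi$ and $\widehat\Pi$. Note that $\varepsilon_j(x)\to0$ for $\mu$-almost every $x$.

*First, we show that $\Pi_j(x)$ converges $\mu$-almost everywhere.* By (4.3) there is $\theta\in[1,2]$ such that the times $\sigma_j=\theta\lambda_{j+1}$ satisfy

$$\sum_j\mathbb E\big(|A_{\sigma_j}-\widehat\Pi_j|^2+|A_{\sigma_{j+1}}-\widehat\Pi_j|^2\big)<\infty. \tag{5.2}$$

Let $\Phi$ be a smooth compactly supported map on symmetric matrices which equals $3A^2-2A^3$ near the set of projections. By Taylor's formula, for every projection $\Pi$ and every symmetric $A$,

$$\Phi(A)=\Pi+\Pi A\Pi^\perp+\Pi^\perp A\Pi+O(|A-\Pi|^2).$$

Apply this with $\Pi=\widehat\Pi_j$, at the times $\sigma_j$ and $\sigma_{j+1}$. To estimate the conditional expectation of the linear terms, use (2.3) and the identity

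$$\Pi^\perp(A-A^2)\Pi=-\Pi^\perp(A-\Pi)^2\Pi .$$

By (4.3) and (5.2), we obtain

$$\sum_j\mathbb E\,\big|\mathbb E\big(\Phi(A_{\sigma_{j+1}})-\Phi(A_{\sigma_j})\mid\mathcal F_{\sigma_j}\big)\big|<\infty .$$

Thus the bounded sequence $\Phi(A_{\sigma_j})$ is the sum of an $L^1$-bounded martingale and an absolutely convergent series. It therefore converges almost surely. By (4.2) and (5.2), $\Phi(A_{\sigma_j})-\Pi_j(X)\to0$ almost surely. Hence $\Pi_j(x)$ has a limit $\Pi(x)$ for $\mu$-almost every $x$.

*Second, we find Lipschitz graphs carrying $\mu$.* Almost all of $\mu$ is covered by countably many Borel sets $F$ of the following kind. There are a projection $T$ and an index $j_0$ such that $\operatorname{diam}F\le\lambda_{j_0}^{-1/2}$ and

$$|\Pi_j(x)-T|\le\tfrac14,\qquad C_0\,\varepsilon_j(x)\le\tfrac1{12}\qquad(x\in F,\ j\ge j_0).$$

Fix such a set with $\mu(F)>0$, and let $n$ be the rank of $T$. Then $\Pi_j(x)$ has rank $n$ for $x\in F$ and $j\ge j_0$.

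Given distinct $x,x'\in F$, choose $j\ge j_0$ with $\lambda_{j+1}^{-1/2}<|x-x'|\le\lambda_j^{-1/2}$. Lemma 4.2(a) gives $|T^\perp(x-x')|\le\frac12|x-x'|$. So $F$ is contained in the graph of a $1$-Lipschitz map $\phi:\operatorname{ran}T\to\ker T$. If $n=0$, then $F$ is a point.

*Third, we show that $\mu|_F\ll\mathcal H^n$ when $n\ge1$.* Let $j\ge j_0$ and $\lambda_{j+1}\le\lambda\le\lambda_{j+2}$. Apply Lemma 2.3 to $\mu_F$, and then use (4.2):

$$n-k^F(\lambda)\le\mathbb E^F|\xi_\lambda^F-\Pi_j(X)Z_\lambda|^2\le2\,\mathbb E^F|\xi^F_\lambda-\xi_\lambda|^2+\frac{CE_j}{\mu(F)} .$$

By (2.5), the right side is integrable against $d\lambda/\lambda$. For the rest of this step, $X$ has law $\mu_F$. By (2.4),

$$I(X;Y_L)\ge\frac n2\log L-C_F\qquad(L\ge1).$$

On the other hand,

$$I(X;Y_L)=I(X;TY_L)+I(X;T^\perp Y_L\mid TY_L).$$

Given $TY_L$, the vector $T^\perp Y_L$ is a Gaussian observation of $T^\perp X=\phi(TX)$. By (2.4), the last term is at most $L/2$ times the expected conditional variance of $\phi(TX)$, hence at most

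$$\frac L2\,\mathbb E^F|\phi(TX)-\phi(TY_L/L)|^2\le\frac n2 .$$

Let $v_L$ be the density of $TY_L/L$ on $\operatorname{ran}T$. Then

$$I(X;TY_L)=-\int v_L\log v_L+\frac n2\log\frac L{2\pi e}.$$

Combining these estimates, $\int v_L\log v_L$ is bounded above for $L\ge1$. The second moments of the $v_L$ are also bounded, so the $v_L$ are uniformly integrable. Their weak limit, the image of $\mu_F$ under $T$, is therefore absolutely continuous. Since $T$ maps $\mathcal H^n$-null sets to Lebesgue null sets, $\mu|_F\ll\mathcal H^n$.

We have shown that the restriction $\mu_n$ of $\mu$ to $\{\operatorname{rank}\Pi(x)=n\}$ is $n$-rectifiable. Finally, (4.2) gives

$$k(\lambda)\to\int\operatorname{rank}\Pi\,d\mu=\sum_nn\,\mu_n(\mathbb R^d)\qquad(\lambda\to\infty).$$

Letting $L\to\infty$ in (3.1) proves (5.1). □

The next statement is the analogue, for $\mathcal R_L$ and all $0<s\le d$, of the results on sets of finite measure recalled in the introduction.

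**Corollary 5.2.** *Let $G\subset\mathbb R^d$ be a bounded Borel set with $0<\mathcal H^s(G)<\infty$, and let $\mu$ be the normalized restriction of $\mathcal H^s$ to $G$. If the operators $\mathcal R_L$ are uniformly bounded on $L^2(\mu)$, then $s$ is an integer and $G$ is $s$-rectifiable.*

**Proof.** Suppose $\mu_n\ne0$. This measure is absolutely continuous with respect to both $\mathcal H^n$ and $\mathcal H^s$, and it is carried by a set that is $\sigma$-finite for both. Hence $n=s$. □

## 6. The converse

**Lemma 6.1.** *Let $\phi:\mathbb R^n\to\mathbb R^{d-n}$ be Lipschitz, and let $\mu$ be the image of Lebesgue measure on a unit cube under $u\mapsto(u,\phi(u))$. Then $\mathcal E(\mu)<\infty$.*

**Proof.** We may assume that $\phi$ has compact support. For $\lambda\le1$, the choice $\Pi=0$ gives $E_\lambda\le C\lambda$.

Let $\lambda\ge1$, and let $\phi_\lambda$ be the Gaussian regularization of $\phi$ with variance $1/\lambda$. For $x=(u,\phi(u))$, let $H_x$ be the tangent plane to the graph of $\phi_\lambda$ over $u$. Let $\Pi(x)$ be the projection onto its direction. For $\tau=2^i\lambda$, $0\le i\le3$, Lemma 2.3 gives

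$$\mathbb E|\xi_\tau-\Pi(X)Z_\tau|^2\le n-k(\tau)+2\tau\iint\operatorname{dist}(y,H_x)^2S_\tau(x,y)\,d\mu(y)\,d\mu(x). \tag{6.1}$$

By Lemma 2.2, the last term is at most

$$C\lambda^{1+n/2}\iint|\phi(u+h)-\phi_\lambda(u)-\nabla\phi_\lambda(u)h|^2e^{-\lambda|h|^2/16}\,du\,dh .$$

We estimate this by Plancherel's theorem, as in the $L^2$ case of Dorronsoro's theorem [Do]. Since

$$\big|e^{i\zeta\cdot h}-e^{-|\zeta|^2/2\lambda}(1+i\zeta\cdot h)\big|\le C(1+\lambda|h|^2)\min(1,|\zeta|^2/\lambda),$$

we get the bound

$$C\lambda\int|\widehat\phi(\zeta)|^2\min(1,|\zeta|^2/\lambda)^2\,d\zeta .$$

Its integral against $d\lambda/\lambda$ is at most $C\|\nabla\phi\|_2^2$.

Next, let $T$ be the projection onto $\mathbb R^n$. Adding independent noise to $TX$ does not decrease its differential entropy, which is zero. Hence

$$I(X;Y_L)\ge I(X;TY_L)\ge\frac n2\log\frac L{2\pi e}.$$

By (2.4), $\int_1^L(n-k(2^i\lambda))\,d\lambda/\lambda$ is bounded above uniformly in $L$. Summing (6.1) in $i$ and integrating in $\lambda$ finishes the proof. □

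**Theorem 6.2.** *A nonzero Radon measure $\mu$ on $\mathbb R^d$ is rectifiable if and only if there is a probability measure $\nu$ with finite second moment, having the same null sets as $\mu$, whose Riesz transform satisfies*

$$\sup_L\|\mathcal R_L1\|_{L^2(\nu)}<\infty .$$

**Proof.** The condition is sufficient by Theorem 5.1.

For the necessity, we first compare a probability measure $\varrho$ with its normalized restrictions. Let $\mathcal E(\varrho;F)$ denote the integral defining $\mathcal E(\varrho)$, with $x$ restricted to $F$. The triangle inequality in Definition 4.1, together with (2.5), gives

$$\mathcal E(\varrho_F)\le\frac{2\,\mathcal E(\varrho;F)}{\varrho(F)}+16\log\frac1{\varrho(F)},\qquad\frac{\mathcal E(\varrho;F)}{\varrho(F)}\le2\,\mathcal E(\varrho_F)+16\log\frac1{\varrho(F)}. \tag{6.2}$$

Now let $\mu$ be rectifiable. It is carried by countably many disjoint Borel sets $F_i$ with the following property. The measure $\mu|_{F_i}$ has the same null sets as $\nu_i=(\varrho_i)_{F_i}$, where $\varrho_i$ is a point mass or, up to a rotation, a measure as in Lemma 6.1. By that lemma and the first inequality in (6.2), $\mathcal E(\nu_i)<\infty$.

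Choose $w_i>0$ with $\sum_iw_i=1$ and

$$\sum_iw_i\Big(\mathcal E(\nu_i)+\int|x|^2d\nu_i+\log\frac1{w_i}\Big)<\infty,$$

and put $\nu=\sum_iw_i\nu_i$. Then $\nu$ has finite second moment and the same null sets as $\mu$. Since $\nu_{F_i}=\nu_i$, the second inequality in (6.2) gives

$$\mathcal E(\nu)=\sum_i\mathcal E(\nu;F_i)<\infty .$$

Theorem 4.3 and Corollary 3.3 complete the proof. □
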